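\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\kB}{\kappa_{\mathrm{BE}}}
\newcommand{\kC}{\kappa_{\mathrm{CBE}}}
\newcommand{\kG}{\kappa_{\mathrm{GRic}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stability in the Lichnerowicz inequality]{Stability in the Lichnerowicz inequality and curvature conditions for word-length semigroups}
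\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a word-length semigroup on the von Neumann algebra of an arbitrary group satisfies the $\Gamma_2$-criterion with constant $1$ if and only if the Cayley graph is a partial cube. Otherwise the best constant is at most $1-c_\ast/m$, where $m$ is the length of a shortest odd cycle and $c_\ast>0$ is absolute, and the order $1/m$ is optimal. This removes the amenability assumption from a theorem of Wirth and makes the theorem quantitative. We also show that the $\Gamma_2$-criterion, its complete version and the geometric Ricci condition are pairwise inequivalent for word-length semigroups, even if one only asks for some positive constant. In particular, the complete $\Gamma_2$-criterion does not imply the geometric Ricci condition, which answers a question recorded by Wirth.
\end{abstract}

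\maketitle

\section{Introduction}

A positive lower bound on Ricci curvature forces a spectral gap. This is the Lichnerowicz inequality \cite{Lic58}, and its equality cases are rigid: they are spheres in the dimensional form \cite{Oba62}, and they split off a Gaussian factor in the dimension-free form \cite{CZ17}. Results of the same kind are now available for graphs \cite{DLZ26} and in free probability \cite{Die26}.

For a word-length semigroup on a group von Neumann algebra the spectral gap is $1$, and there are three curvature conditions to compare it with. In order of increasing strength, they are the $\Gamma_2$-criterion, the complete $\Gamma_2$-criterion \cite{JZ15} and the geometric Ricci condition \cite{LJL25,BGJ23}. Their optimal constants satisfy
\[
0\leq\kG\leq\kC\leq\kB\leq 1 .
\]
Wirth \cite[Theorem 3.4]{Wir26} proved that the two stronger conditions hold with constant $1$ exactly when the Cayley graph is a partial cube, that is, an isometric subgraph of a hypercube. For the $\Gamma_2$-criterion he obtained the same conclusion when the group is amenable, by showing that $\kB=\kC$ in that case.

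Our main result (Theorem~\ref{thm:main}) removes amenability and adds a stability estimate. If the Cayley graph is not a partial cube, then it contains an odd cycle, and
\[
\kB\leq 1-\frac{c_\ast}{m},
\]
where $m$ is the length of a shortest odd cycle and $c_\ast>0$ does not depend on the group or the generating set. The cyclic group of order $m$ has $\kC\geq 1-\frac1{2m}$, so the order $1/m$ cannot be improved for either $\Gamma_2$-criterion. The description of the equality cases also extends to all conditionally negative definite functions whose elements of length $1$ generate the group.

Since the three conditions have the same equality cases, one would like them to agree for every constant. Whether the complete $\Gamma_2$-criterion implies the geometric Ricci condition for word-length semigroups is stated as an open question in \cite{Wir26}. We show that it does not (Theorem~\ref{thm:separation}). The icosahedron, as a Cayley graph of $A_4$, has
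\[
\kG=\frac12,\qquad \kC=\frac{27-\sqrt{105}}{24}\approx 0.698 .
\]
On free groups we find a finite generating set with $\kG=0<\kC$ and another with $\kC=0<\kB$. Thus Wirth's identity $\kB=\kC$ can fail for nonamenable groups, and the main result cannot be reduced to the complete criterion. The stability of the $\Gamma_2$-criterion under matrix amplification was also left open in \cite{WZ23}, in the setting of matrix algebras. Our example settles this question only for infinite-dimensional algebras.

The equality cases follow from a short argument with test elements supported on two group elements. The stability estimate is harder, because without F{\o}lner sets the left translates of a vector need not be nearly parallel. We use an infinite path through the far side of an odd cycle, with coefficients whose Fourier transform vanishes on an arc. For the comparison of the curvature conditions, we extract from the geometric Ricci condition a finite-dimensional system of constraints on the $1$-cocycle. These constraints involve the quadrics that contain the range of the cocycle, and they remain valid at points of these quadrics that do not come from the group.

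Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} contains the rigidity and stability results, and Section~\ref{sec:comparison} the counterexamples.

\section{Preliminaries}\label{sec:prelim}

We use the setting of \cite{Wir26} and refer to \cite{BdlHV08} for cocycles and to \cite{DL97} for metric properties of graphs. Inner products are linear in the second argument.

Let $G$ be a discrete group with left regular representation $\lambda$ and group von Neumann algebra $L(G)$. A function $\ell\colon G\to[0,\infty)$ is \emph{conditionally negative definite (cnd)} if and only if $\ell(g)=\norm{b(g)}^2$, where $\pi$ is an orthogonal representation of $G$ on a real Hilbert space and $b$ is a $1$-cocycle, that is, $b(gh)=b(g)+\pi(g)b(h)$. We put
\[
d(g,h)=\ell(g^{-1}h)=\norm{b(g)-b(h)}^2,\qquad K(g,h)=\langle b(g),b(h)\rangle .
\]
Thus $K(g,h)=\frac12(\ell(g)+\ell(h)-d(g,h))$, and the Hadamard square $K\circ K$ is the Gram matrix of the vectors $b(g)\otimes b(g)$. The formula $T_t\lambda_g=e^{-t\ell(g)}\lambda_g$ defines a trace-symmetric quantum Markov semigroup on $L(G)$. We attribute its curvature properties to $\ell$.

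We call $\ell$ \emph{cubical} if one can choose $\pi$, $b$ and an orthonormal basis such that $\pi$ acts by signed permutations and all coordinates of all $b(g)$ lie in $\{0,1\}$. For a symmetric generating set $S\subset G\setminus\{e\}$, the word length is denoted by $\ell_S$. If $\ell_S$ is cubical, then $b$ embeds $\Cay(G,S)$ isometrically into a (possibly infinite) hypercube, so $\Cay(G,S)$ is a partial cube.

For a matrix $A$ and a finitely supported family $\psi$ of scalars or Hilbert space vectors, write $A[\psi]=\sum_{g,h}A(g,h)\langle\psi_g,\psi_h\rangle$. The \emph{$\Gamma_2$-criterion with constant $\kappa$} requires
\begin{equation}\label{eq:BE}
(K\circ K-\kappa K)\big[(c_g\lambda_g\xi)_{g\in G}\big]\geq0
\end{equation}
for all finitely supported scalar families $(c_g)$ and all $\xi\in\ell^2(G)$. The \emph{complete $\Gamma_2$-criterion with constant $\kappa$} is the matrix inequality $K\circ K\geq\kappa K$; see \cite{JZ15} and \cite[Lemma 2.1]{Wir26}.

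The \emph{geometric Ricci condition with constant $\kappa$} asks for the following data:
\begin{itemize}
\item a von Neumann algebra $\hat M\supset L(G)$ with a faithful normal tracial state $\hat\tau$ extending the canonical trace, and a $\hat\tau$-symmetric quantum Markov semigroup $\hat T_t=e^{-t\hat L}$ on $\hat M$ extending $T_t$;
\item a $\ast$-preserving derivation $\delta\colon\mathbb C[G]\to L^2(\hat M)$ for which the vectors $\delta(\lambda_g)$ are pairwise orthogonal, lie in $\dom\hat L$ and satisfy $\norm{\delta(\lambda_g)}^2=\ell(g)$;
\item a bimodule map $R$ from the bimodule generated by the range of $\delta$ to $L^2(\hat M)$ such that $\Re\langle\xi,R\xi\rangle\geq\kappa\norm\xi^2$ and
\begin{equation}\label{eq:GRic}
(\hat L+R)\,\delta(\lambda_g)=\ell(g)\,\delta(\lambda_g),\qquad g\in G.
\end{equation}
\end{itemize}
This is the definition of \cite[Section 2]{BGJ23}, written on the group algebra. The requirement that $\hat T_t$ extend $T_t$ is explicit there and implicit in \cite{Wir26}. Our positive results hold with $R=\kappa\,\mathrm{id}$, and our negative results use only the properties just listed. Conventions on domains or on the boundedness of $R$ therefore play no role.

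Let $\kB(\ell)$, $\kC(\ell)$ and $\kG(\ell)$ be the suprema of the admissible constants in the three conditions. The first two are attained. The geometric Ricci condition always holds with constant $0$ \cite[Section 3]{BGJ23}, and it implies the complete $\Gamma_2$-criterion with the same constant \cite[Proposition 2.7]{BGJ23}. Testing \eqref{eq:BE} on a single group element gives the Lichnerowicz inequality, so that
\[
0\leq\kG(\ell)\leq\kC(\ell)\leq\kB(\ell)\leq\ell(g)\qquad\text{whenever }\ell(g)>0 .
\]

\section{Main result}\label{sec:main}

We first describe the equality cases for general cnd functions and then turn to stability. The following lemma is a cocycle version of the theorem of Roth and Winkler \cite{RW86} that bipartite graphs of negative type are partial cubes.

\begin{lemma}\label{lem:split}
Let $\ell$ be cnd and let $S\subset\ell^{-1}(1)$ be such that $K(s,g)\in\{0,1\}$ for all $s\in S$ and $g\in G$. Then $\ell=\ell_1+\ell_2$, where $\ell_1$ is cubical and $\ell_2$ is a cnd function that vanishes on the subgroup generated by $S$.
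\end{lemma}
\begin{proof}
Consider the unit vectors $r=\pi(g)b(s)=b(gs)-b(g)$ with $g\in G$ and $s\in S$. For $h\in G$ we have $\langle r,b(h)-b(g)\rangle=K(s,g^{-1}h)\in\{0,1\}$. Hence $h\mapsto\langle r,b(h)\rangle$ takes exactly two values. They differ by $1$, and one of them is $0$ because $b(e)=0$. In particular, any two of these unit vectors have inner product $0$ or $\pm1$.

After changing signs and removing repetitions, they form an orthonormal basis of a $\pi$-invariant subspace $H_1$, on which $\pi$ acts by signed permutations and in which all coordinates of $b(h)$ lie in $\{0,1\}$. Let $\ell_1$ and $\ell_2$ be the squared norms of the components of $b$ in $H_1$ and $H_1^\perp$. The second component is a cocycle that vanishes on $S$, and hence on the subgroup generated by $S$.
\end{proof}

The next lemma is Wirth's wreath product argument from \cite[Section 3]{Wir26}. We give a direct version because we need it for functions that are not word lengths.

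\begin{lemma}\label{lem:cubical}
Every cubical function satisfies the geometric Ricci condition with constant $1$ and $R=\mathrm{id}$.
\end{lemma}
\begin{proof}
Write $\pi(g)e_j=\pm e_{gj}$ for $j\in I$, and $b(g)=\sum_{j\in\Delta(g)}e_j$. Reducing the cocycle identity modulo $2$ gives $\Delta(gh)=\Delta(g)\mathbin\triangle g\Delta(h)$. The wreath product $W=C_2\wr_IG$, whose elements are pairs $(J,g)$ with $J\subset I$ finite, therefore acts isometrically on the hypercube of finite subsets of $I$ by $(J,g)\cdot E=J\mathbin\triangle\Delta(g)\mathbin\triangle gE$. Thus $\hat\ell(J,g)=\abs{J\mathbin\triangle\Delta(g)}$ is cnd on $W$, and it extends $\ell$.

Let $W$ act through $G$ on $\Omega=\{\pm1\}^I$, equipped with the uniform product measure, so that the coordinate functions $\omega_j$ transform like the vectors $e_j$. On $\hat M=L^\infty(\Omega)\rtimes W$ define $\hat T_t(f\lambda_w)=e^{-t\hat\ell(w)}f\lambda_w$. The elements $\beta(e_j)=\omega_j\lambda_{(\{j\},e)}$ are self-adjoint and orthonormal, and the linear extension $\beta$ satisfies $\lambda_g\beta(\xi)\lambda_g^\ast=\beta(\pi(g)\xi)$. Hence
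\[
\delta(\lambda_g)=i\beta(b(g))\lambda_g=i\sum_{j\in\Delta(g)}\omega_j\lambda_{(\{j\},g)}
\]
is a derivation of the required kind. Since $\hat\ell(\{j\},g)=\ell(g)-1$ for $j\in\Delta(g)$, equation \eqref{eq:GRic} holds with $R=\mathrm{id}$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
Let $\ell$ be a cnd function on an arbitrary group $G$ and let $S=\ell^{-1}(1)$. If $\ell$ satisfies the $\Gamma_2$-criterion with constant $1$, then it splits as in Lemma~\ref{lem:split}. If $S$ generates $G$, then each of the three curvature conditions holds with constant $1$ if and only if $\ell$ is cubical.
\end{proposition}
\begin{proof}
Let $A=K\circ K-K$, $s\in S$ and $g\neq s$. Since $A(s,s)=0$, the $\Gamma_2$-criterion with $c_s=t\in\R$ and $c_g=1$ gives the operator inequality
\[
tA(s,g)(\lambda_{s^{-1}g}+\lambda_{g^{-1}s})+A(g,g)\geq0 .
\]
As $t$ is arbitrary and $\lambda_{s^{-1}g}+\lambda_{g^{-1}s}\neq0$, we get $A(s,g)=0$, that is, $K(s,g)\in\{0,1\}$. So Lemma~\ref{lem:split} applies. If $S$ generates $G$, then $\ell_2=0$ and $\ell$ is cubical. The converse is Lemma~\ref{lem:cubical}.
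\end{proof}

For the stability estimate we need a substitute for F{\o}lner sets. It rests on the monotonicity of convolution norms, familiar from Kesten's work \cite{Kes59}: if $0\leq p\leq q$ in $\ell^1(G)$, then $\norm{\lambda(p)}\leq\norm{\lambda(q)}$.

\begin{lemma}\label{lem:window}
Let $u,v\in G$ and $0<\alpha\leq1$, and let $E$ be the spectral projection of $\lambda_u$ for the arc $\{e^{i\theta}:\abs\theta\leq\alpha\}$. There is a unit vector $\xi\in E\ell^2(G)$ with $\abs{\langle\xi,\lambda_v\xi\rangle}\geq\sqrt\alpha/10$.
\end{lemma}
\begin{proof}
The function $\varphi(e^{i\theta})=(1-\abs\theta/\alpha)_+$, $\abs\theta\leq\pi$, has nonnegative summable Fourier coefficients. Hence $P=\varphi(\lambda_u)$ equals $\lambda(p)$ for some $p\geq0$ in $\ell^1(G)$. We have $P=EPE$, and $\norm P=1$ because $1$ lies in the spectrum of $\lambda_u$. Moreover,
\[
(p\ast p)(e)\geq\sum_{k\in\mathbb Z}\hat\varphi(k)\hat\varphi(-k)=\frac{\alpha}{3\pi}.
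\]
So the coefficients of $P\lambda_vP^2\lambda_v^\ast P$ dominate those of $\frac\alpha{3\pi}P^2$, and
\[
\norm{E\lambda_vE}^2\geq\norm{P\lambda_vP}^2=\norm{P\lambda_vP^2\lambda_v^\ast P}\geq\frac\alpha{3\pi}.
\]
The claim follows because the numerical radius is at least half the norm and $2\sqrt{3\pi}<10$.
\end{proof}

Let $\ell_m$ be the word length on $\mathbb Z/m\mathbb Z$ for the generators $\pm1$. These functions were considered in \cite[Example 5.9]{JZ15b}. We need the following estimate for odd $m$.

\begin{lemma}\label{lem:cycle}
For odd $m\geq3$, the function $\ell_m$ is cnd and $\kC(\ell_m)\geq1-\frac1{2m}$.
\end{lemma}
\begin{proof}
Write $m=2n+1$. Of the $m$ partitions of the cycle into arcs of lengths $n$ and $n+1$, exactly $2d(g,h)$ separate $g$ from $h$. So $\ell_m$ is cnd. The arcs that avoid $0$ are $I_a=[\lceil a/2\rceil,n+\lfloor a/2\rfloor]$, $1\leq a\leq m$. For real $c$ and $c(I)=\sum_{g\in I}c_g$ we obtain
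\[
K[c]=\frac12\sum_ac(I_a)^2,\qquad(K\circ K)[c]=\frac14\sum_{a,a'}c(I_a\cap I_{a'})^2 .
\]
Put $x_i=c([i,n])$ and $y_j=c([n+1,n+j])$, so that $x_{n+1}=y_0=0$. For $a\leq a'$ we have $c(I_a\cap I_{a'})=x_{\lceil a'/2\rceil}+y_{\lfloor a/2\rfloor}$. Collecting terms shows that $Q=(K\circ K-(1-\eps)K)[c]$ is given by
\begin{align*}
Q={}&\Big(\frac14+\frac\eps2\Big)(x_1^2+y_n^2)-\Big(\frac14-\frac\eps2\Big)\sum_{i=1}^n(x_i+y_i)^2\\
&+\sum_{i=2}^nx_i^2+\sum_{j=1}^{n-1}y_j^2+\sum_{1\leq j<i\leq n}w_{ij}(x_i+y_j)^2,
\end{align*}
where $w_{ij}=\frac54+\frac\eps2$ if $j=i-1$ and $w_{ij}=2$ otherwise.

Take $\eps=\frac1{2m}$. If $n=1$, then $Q=\frac16(x_1-y_1)^2\geq0$. Let $n\geq2$. Minimizing over $x_1$ gives
\[
\Big(\frac14+\frac\eps2\Big)x_1^2-\Big(\frac14-\frac\eps2\Big)(x_1+y_1)^2\geq-\frac{y_1^2}{16\eps}=-\frac m8y_1^2,
\]
and the same estimate holds with $(y_n,x_n)$ in place of $(x_1,y_1)$. For $1<i<n$ we use $\frac14(x_i+y_i)^2\leq\frac12(x_i^2+y_i^2)$. Since $\frac12x^2+(x+y)^2\geq\frac13y^2$, we conclude that
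\begin{align*}
Q&\geq\Big(1-\frac m8\Big)(y_1^2+x_n^2)+\sum_{i=2}^{n-1}\Big(\frac{x_i^2}2+(x_i+y_1)^2+\frac{y_i^2}2+(x_n+y_i)^2\Big)\\
&\geq\Big(\frac{m+1}6-\frac m8\Big)(y_1^2+x_n^2)\geq0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be any group and $S\subset G\setminus\{e\}$ a symmetric generating set. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Cay(G,S)$ is a partial cube;
\item $\ell_S$ is cnd and satisfies the geometric Ricci condition with constant $1$;
\item $\ell_S$ is cnd and satisfies the complete $\Gamma_2$-criterion with constant $1$;
\item $\ell_S$ is cnd and satisfies the $\Gamma_2$-criterion with constant $1$.
\end{enumerate}
If $\ell_S$ is cnd and these conditions fail, then $\Cay(G,S)$ contains an odd cycle. If $m$ is the length of a shortest one, then
\begin{equation}\label{eq:stability}
\kB(\ell_S)\leq1-\frac{c_\ast}m,\qquad\kC(\ell_S)\leq\kC(\ell_m)\leq1-\frac1{16m},
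\end{equation}
where $c_\ast>0$ is an absolute constant. For every odd $m\geq3$, the $m$-cycle satisfies $\kB(\ell_m)\geq\kC(\ell_m)\geq1-\frac1{2m}$.
\end{theorem}
\begin{proof}
If $\ell_S$ is cnd, the triangle inequality gives $K(s,g)\in\{0,\frac12,1\}$ for $s\in S$, and the value $\frac12$ does not occur when the Cayley graph is bipartite. By Lemma~\ref{lem:split}, a cnd word length with bipartite Cayley graph is therefore cubical. A partial cube is bipartite and has a cnd word length, so (i) holds if and only if $\ell_S$ is cubical. Proposition~\ref{prop:rigidity} now gives the equivalences. We have also shown that an odd cycle exists if $\ell_S$ is cnd and (i) fails. The last assertion is Lemma~\ref{lem:cycle}, so it remains to prove \eqref{eq:stability}.

Write $m=2n+1$. A shortest odd cycle is isometrically embedded, and we may translate it so that it passes through $e$. Let $s$ be a neighbor of $e$ on the cycle, let $w$ be the vertex opposite to the edge $\{e,s\}$, and let $w'$ be the neighbor of $w$ on the side of $s$. Then
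\[
\ell_S(w)=\ell_S(w')=n,\qquad w^{-1}w'\in S,\qquad K(s,w)=\tfrac12,\qquad K(s,w')=1 .
\]

\emph{The complete criterion.} Restricting $K$ to the cycle gives $\kC(\ell_S)\leq\kC(\ell_m)$. Let $\eps=1-\kC(\ell_m)$. On the span of $1_{\{s\}}$ and $1_{\{w\}}-1_{\{w'\}}$, the positive form $K\circ K-(1-\eps)K$ has diagonal entries $\eps$ and $2n-\frac32+\eps\leq m$, and off-diagonal entry $-\frac14-\frac\eps2$. Hence $\eps m\geq\frac1{16}$.

\emph{A test function.} Fix a smooth function $\chi$ on $\R$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $0<r\leq1$, the function $h_r(e^{i\theta})=(1-e^{i\theta})\chi(\theta/r)$, $\abs\theta\leq\pi$, and its derivative are bounded uniformly in $r$ and supported on an arc of length $4r$. Their $L^2$-norms tend to $0$ as $r\to0$, and hence so does $\sum_k\abs{\hat h_r(k)}$. Fix $r$ for which this sum is at most $\frac12$, and put
\[
f(z)=1-z-h_r(z)=\sum_{k\in\mathbb Z}f_kz^k,\qquad D=\sum_k\abs k\abs{f_k}<\infty .
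\]
Then $f(e^{i\theta})=0$ for $\abs\theta\leq r$, and $\sum_k\abs{f_k}\leq\frac52$. Moreover,
\begin{equation}\label{eq:partial}
\Big|\sum_{k\in J}f_k\Big|\geq\frac12\qquad\text{for every }J\subset\mathbb Z\text{ with }0\in J,\ 1\notin J .
\end{equation}
Finally fix $0<\alpha\leq r$ with $D\alpha\leq\sqrt\alpha/40$. None of these choices depends on $G$ or $S$.

\emph{The $\Gamma_2$-criterion.} Let now $\eps=1-\kB(\ell_S)\in[0,1]$ and $A=K\circ K-(1-\eps)K$. Put $u=w^{-1}w'$, $v=s^{-1}w$ and $g_k=wu^k$, and take $\xi$ from Lemma~\ref{lem:window}. We apply \eqref{eq:BE} to the coefficients of $t\lambda_s+\sum_kf_k\lambda_{g_k}$ with $t\in\mathbb C$. This is justified by truncation, since $\ell_S(g_k)\leq n+\abs k$ and $D<\infty$. It does not matter whether the group elements are distinct. As $A(s,s)=\eps$ and $A\leq K\circ K$, we obtain $\eps\abs t^2+2\Re(\bar t\,\Theta)+\norm\Xi^2\geq0$, where
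\[
\Theta=\sum_kf_kA(s,g_k)\langle\lambda_s\xi,\lambda_{g_k}\xi\rangle,\qquad\Xi=\sum_kf_k\,b(g_k)^{\otimes2}\otimes\lambda_{g_k}\xi .
\]
Therefore $\abs\Theta\leq\sqrt\eps\,\norm\Xi$.

We have $\sum_kf_k\lambda_{g_k}\xi=\lambda_wf(\lambda_u)\xi=0$, so in $\Xi$ we may subtract $b(w)^{\otimes2}$ from each $b(g_k)^{\otimes2}$. From $\norm{b(w)}^2=n$ and $\norm{b(g_k)-b(w)}^2\leq\abs k$ we get
\[
\norm\Xi\leq\sum_k\abs{f_k}\big(2\sqrt{n\abs k}+\abs k\big)\leq3D\sqrt n .
\]

To bound $\Theta$ from below, let $J=\{k:K(s,g_k)=\frac12\}$ and $f_J(z)=\sum_{k\in J}f_kz^k$. Then $0\in J$, $1\notin J$ and $A(s,g_k)=-\frac141_J(k)+\eps K(s,g_k)$. Hence
\[
\abs\Theta\geq\tfrac14\abs{\langle\xi,\lambda_vf_J(\lambda_u)\xi\rangle}-\tfrac52\eps .
\]
The spectral support of $\xi$ gives $\norm{f_J(\lambda_u)\xi-f_J(1)\xi}\leq D\alpha$. By \eqref{eq:partial} and Lemma~\ref{lem:window},
\[
\abs{\langle\xi,\lambda_vf_J(\lambda_u)\xi\rangle}\geq\frac{\sqrt\alpha}{20}-D\alpha\geq\frac{\sqrt\alpha}{40}.
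\]
Altogether,
\[
\frac{\sqrt\alpha}{160}\leq3D\sqrt{n\eps}+\frac52\eps\leq\Big(3D+\frac52\Big)\sqrt{m\eps},
\]
which is the first inequality in \eqref{eq:stability}.
\end{proof}

\begin{remark}
Suppose that $\ell_S$ is cnd and that $G$ has a presentation on $S$ with relators of length at most $N$. If the Cayley graph is not bipartite, then some relator has odd length, and so $m\leq N$. Thus the $\Gamma_2$-criterion with any constant greater than $1-c_\ast/N$ already implies that the Cayley graph is a partial cube and that the geometric Ricci condition holds with constant $1$. By Lemma~\ref{lem:cycle}, no threshold below $1$ works for all groups.
\end{remark}

\section{Comparison of the curvature conditions}\label{sec:comparison}

To bound $\kG$ from above we have to rule out all extensions $\hat M$ at once. The next lemma does this by reducing the geometric Ricci condition to linear algebra. It is related in spirit to the $\Gamma_2$-type criterion for vector fields of M\"unch, Wirth and Zhang \cite{MWZ24}.

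\begin{lemma}\label{lem:obstruction}
Suppose that $\ell$ satisfies the geometric Ricci condition with constant $\kappa$. Let $X\subset b(G)$ be finite, with affine hull $\mathcal A$, and let $H_X=\mathcal A-\mathcal A$. Then there are a bilinear form $\rho$ on $H_X$ with $\rho(\xi,\xi)\geq\kappa\norm\xi^2$ and symmetric bilinear forms $F_{x,y}=F_{y,x}$ on $H_X$, depending affinely on each of $x,y\in\mathcal A$, such that
\begin{enumerate}[(a)]
\item $\sum_{i,j}F_{x_i,x_j}(\xi_i,\xi_j)\geq0$ for all finite families $x_i\in\mathcal A$, $\xi_i\in H_X$;
\item $\sum_{i,j}F_{x_i,x_j}(\xi_i,\xi_j)\leq4\norm{\sum_ix_i\otimes\xi_i}^2$ if in addition $\sum_i\xi_i=0$;
\item $(F_{x,y}+\rho)(\eta,y-x)=0$ for all $x,y\in X$ and $\eta\in H_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta(g)=-i\delta(\lambda_g)\lambda_g^\ast$. The Leibniz rule shows that $\beta(g)$ is self-adjoint, that $\beta(e)=0$, and that
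\begin{equation}\label{eq:beta}
\lambda_g^\ast(\beta(h)-\beta(g))\lambda_h=-i\delta(\lambda_{g^{-1}h}).
\end{equation}
Hence $\norm{\beta(h)-\beta(g)}^2=d(g,h)$, and we may identify $b$ with $\beta$. Let $H_0\subset L^2(\hat M)$ be the real linear span of $b(G)$.

For $t>0$, complete positivity makes $\langle a\otimes z,a'\otimes z'\rangle=\hat\tau(z^\ast\hat T_t(a^\ast a')z')$ a semi-inner product on the algebraic tensor product $\hat M\odot\hat M$. Define $U_g\xi=\lambda_g\otimes\lambda_g^\ast\xi$ and $V_g\xi=\xi\lambda_g\otimes\lambda_g^\ast$. Since $\hat T_t$ is symmetric and extends $T_t$,
\begin{equation}\label{eq:UV}
\begin{split}
\langle U_g\xi,U_h\eta\rangle&=\langle V_g\xi,V_h\eta\rangle=e^{-td(g,h)}\langle\xi,\eta\rangle,\\
\langle U_g\xi,V_h\eta\rangle&=\langle\lambda_g^\ast\xi\lambda_h,\hat T_t(\lambda_g^\ast\eta\lambda_h)\rangle .
\end{split}
\end{equation}
In particular, $U_g$ and $V_g$ extend to isometries from $L^2(\hat M)$ into the Hilbert space completion.

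By \eqref{eq:UV}, the vector $\lambda_g^\ast\xi\lambda_h$ lies in $\dom\hat L^{1/2}$ if and only if $\norm{U_g\xi-V_h\xi}^2=O(t)$ as $t\to0$. This property does not depend on $g$ and $h$, because $\norm{U_g-U_{g'}}^2$ and $\norm{V_h-V_{h'}}^2$ are $O(t)$. By \eqref{eq:beta} it holds for all $\xi\in b(G)$, and hence for all $\xi\in H_0$. For $\xi,\eta\in H_0$ we can therefore set
\begin{align*}
F_{g,h}(\xi,\eta)&=\Re\big\langle\hat L^{1/2}(\lambda_g^\ast\xi\lambda_h),\hat L^{1/2}(\lambda_g^\ast\eta\lambda_h)\big\rangle-d(g,h)\langle\xi,\eta\rangle,\\
\rho(\xi,\eta)&=\Re\langle\xi,R\eta\rangle .
\end{align*}
The form $F_{g,h}$ is symmetric, and $F_{g,h}=F_{h,g}$ because $\hat T_t$ commutes with the involution. Property (c) follows from \eqref{eq:GRic}, \eqref{eq:beta} and the bimodule property of $R$.

For a finitely supported family $(\xi_g)$ in $H_0$, formula \eqref{eq:UV} gives
\[
\Big\|\sum_g(U_g\pm V_g)\xi_g\Big\|^2=(2\pm2)\sum_{g,h}e^{-td(g,h)}\langle\xi_g,\xi_h\rangle\mp2t\sum_{g,h}F_{g,h}(\xi_g,\xi_h)+o(t).
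\]
The lower sign yields (a) for points of $b(G)$. If $\sum_g\xi_g=0$, the first sum on the right equals $2t\norm{\sum_gb(g)\otimes\xi_g}^2+o(t)$, so the upper sign yields (b) for such points.

Finally, suppose that $\sum_gc_g=0$ and $\sum_gc_gb(g)=0$. By (a) and (b), the family $(c_g\xi)_g$ is a null vector of the positive form in (a), so it lies in the radical of this form. Hence $F_{g,h}$ extends to a well-defined function that is affine in $b(g)$ and in $b(h)$, and (a) and (b) pass to affine combinations.
\end{proof}

Next we place a finite connected graph $Y$ inside a Cayley graph of a free group, as one block in a tree of copies of $Y$. In the free group on letters $a_y$, $y\in Y$, let $G_Y$ be the subgroup generated by all $a_y^{-1}a_z$. It is free of rank $\abs Y-1$ and is generated by $S_Y=\{a_y^{-1}a_z:y\sim z\}$. For $o\in Y$ put
\[
K^o(y,z)=\tfrac12\big(d_Y(o,y)+d_Y(o,z)-d_Y(y,z)\big),\qquad y,z\in Y\setminus\{o\}.
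\]
We write $g\succeq v$ if the reduced word of $g$ begins with that of $v$. A \emph{block} is a pair $(\gamma,o)\in G_Y\times Y$ such that $\gamma$ does not end in $a_o$. Every $v\in G_Y\setminus\{e\}$ equals $\gamma a_o^{-1}a_y$ for exactly one block and one $y\neq o$.

\begin{lemma}\label{lem:tree}
Suppose that $K^o\geq0$ for all $o\in Y$. Then $\ell=\ell_{S_Y}$ is cnd, and $y\mapsto a_o^{-1}a_y$ is an isometric embedding of $Y$ for each $o$. For a finitely supported family $(\phi_g)_{g\in G_Y}$ of vectors, put $\psi_v=\sum_{g\succeq v}\phi_g$ and $\psi^{\gamma,o}=(\psi_{\gamma a_o^{-1}a_y})_{y\neq o}$. Then
\begin{equation}\label{eq:blocks}
K[\phi]=\sum_{(\gamma,o)}K^o[\psi^{\gamma,o}],\qquad(K\circ K)[\phi]=\sum_{(\gamma,o)}\big(K^o\circ K^o+2\ell(\gamma)K^o\big)[\psi^{\gamma,o}],
\end{equation}
where the sums run over all blocks. In particular, $K\circ K\geq\kappa K$ if and only if $K^o\circ K^o\geq\kappa K^o$ for all $o\in Y$.
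\end{lemma}
\begin{proof}
The reduced words in $G_Y$ have the form $g=\prod_ja_{y_j}^{-1}a_{z_j}$ with $y_j\neq z_j\neq y_{j+1}$. The quantity $\sum_jd_Y(y_j,z_j)$ is the length of a word in $S_Y$ representing $g$, and it changes by at most $1$ when $g$ is multiplied on the right by a generator. So it equals $\ell(g)$.

Define $K_{\gamma,o}(g,h)=K^o(y,z)$ if $g\succeq\gamma a_o^{-1}a_y$ and $h\succeq\gamma a_o^{-1}a_z$ for some $y,z\neq o$, and $K_{\gamma,o}(g,h)=0$ otherwise. The length formula gives $K=\sum K_{\gamma,o}$. For fixed $g$ and $h$, the contributing blocks form a chain, and the contributions preceding that of $(\gamma,o)$ add up to $\ell(\gamma)$. Squaring gives $K\circ K=\sum(K_{\gamma,o}\circ K_{\gamma,o}+2\ell(\gamma)K_{\gamma,o})$. This proves \eqref{eq:blocks}, and the remaining claims follow.
\end{proof}

We apply this to two graphs. They are obtained from the Schl\"afli graph, a standard example in the theory of hypermetric spaces \cite{DL97}, by deleting a clique of five or four vertices. The following coordinates are all we need. For $(u,h)\in\R^5\times\R$ put $\sigma=\sum_{j=1}^5u_j$ and
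\[
q(u,h)=\frac12\sum_{j=1}^5u_j^2+\frac{h^2-\sigma^2}{16}.
\]
This quadratic form is positive definite, and we give $\R^6$ the norm $\sqrt q$. Let
\begin{align*}
Y_{22}&=\{(u,h):u\in\{0,1\}^5,\ \sigma\neq3,\ h=(-1)^\sigma(3-\sigma)\},\\
Y_{23}&=Y_{22}\cup\{x_\ast\},\qquad x_\ast=(-1,0,0,0,0,0),
\end{align*}
and join $x$ and $y$ by an edge if $q(x-y)=1$.

\begin{lemma}\label{lem:graphs}
For $Y\in\{Y_{22},Y_{23}\}$ the graph distance is $d_Y(x,y)=q(x-y)$, and for every $o\in Y$ the matrix $K^o\circ K^o+2K^o$ is positive definite. Moreover:
\begin{enumerate}[(a)]
\item For $Y_{22}$, every $K^o\circ K^o$ is positive definite. The polynomials of degree at most $2$ that vanish on $Y_{22}$ are spanned by $u_j^2-u_j$, $1\leq j\leq5$, and $h^2-(3-\sigma)^2$.
\item For $Y_{23}$, the kernel of every $K^o\circ K^o$ is spanned by a single vector $t$. It has at least three nonzero entries and satisfies $K^o[t]>0$.
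\end{enumerate}
\end{lemma}
\begin{proof}
For $x,x'\in Y_{22}$, the value $q(x-x')$ is half the Hamming distance of $u$ and $u'$ if $\sigma\equiv\sigma'\pmod2$. Otherwise it is half the Hamming distance plus $\frac14(3-\sigma)(3-\sigma')$. Also $q(x-x_\ast)=1+u_1$. It follows that $q(x-y)\in\{1,2\}$ for all distinct $x,y\in Y$. In $Y_{22}$, the vertices with $\sigma=0,1,2,4,5$ have degrees $11,12,13,15,16$, respectively, and $x_\ast$ has $12$ neighbors. By counting, any two nonadjacent vertices have a common neighbor. So $d_Y(x,y)=q(x-y)$, and $K^o$ is the Gram matrix of the vectors $y-o$.

The polynomial $p_0=q-(2\sigma+9)/16$ vanishes on $Y$. Hence for $y\in Y$ the function $d_Y(y,\cdot)$ is the restriction of an affine function $\alpha_y$. As in the classical bound for two-distance sets \cite{DGS77}, the polynomial $p_y=\frac12(\alpha_y-1)(\alpha_y-2)$ restricts to the indicator function of $y$. The space $\mathcal P$ of polynomials of degree at most $2$ vanishing on $Y$ therefore has dimension $28-\abs Y$. This proves the second statement in (a).

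Let $t$ lie in the kernel of $K^o\circ K^o$, which means that $\sum_yt_y(y-o)^{\otimes2}=0$. Put $\xi=\sum_yt_y(y-o)$. For every polynomial $p$ of degree at most $2$, Taylor's formula gives
\[
\sum_{y\neq o}t_y\big(p(y)-p(o)\big)=\partial_\xi p(o).
\]
Taking $p=p_y$ shows that $\xi\neq0$ if $t\neq0$. Thus $K^o[t]=q(\xi)>0$ for such $t$, and $K^o\circ K^o+2K^o$ is positive definite. Taking $p\in\mathcal P$ shows that $t\mapsto\xi$ embeds the kernel into $\bigcap_{p\in\mathcal P}\ker dp(o)$.

For $Y_{22}$, the six polynomials in (a) have independent differentials at $o$, because $u_j\in\{0,1\}$ and $h\neq0$. So the kernel is trivial.

For $Y_{23}$, the polynomials $p_0$ and $u_j^2-u_j$, $2\leq j\leq5$, belong to $\mathcal P$. Their differentials at $o$ are independent, because $\partial_hp_0\neq0$ on $Y_{22}$ and $\partial_{u_1}p_0(x_\ast)=-1$. So the kernel has dimension at most $1$. It is nontrivial, since there are $22$ vectors $(y-o)^{\otimes2}$ in a space of dimension $21$. No two of them are proportional, since $Y$ lies on the ellipsoid $p_0=0$. Hence $t$ has at least three nonzero entries.
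\end{proof}

\begin{theorem}\label{thm:separation}
Each of the following groups has a finite symmetric generating set $S$ for which $\ell_S$ is cnd and has the stated property:
\begin{enumerate}[(a)]
\item the alternating group $A_4$, with $\kG(\ell_S)=\frac12$ and $\kC(\ell_S)=\frac{27-\sqrt{105}}{24}$;
\item the free group of rank $21$, with $\kG(\ell_S)=0<\kC(\ell_S)$;
\item the free group of rank $22$, with $\kC(\ell_S)=0<\kB(\ell_S)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The tetrahedral rotation group $A_4$ acts simply transitively on the vertices of the icosahedron. The icosahedral graph is therefore a Cayley graph $\Cay(A_4,S)$. We use its known embedding into the half-cube of dimension $6$; see \cite{DG96}.

Let $\pm p_1,\dots,\pm p_6$ be the vertices, normalized to unit length, with base point $p_1$ and with $\langle p_1,p_j\rangle>0$ for all $j$. The Gram matrix of the $p_j$ is $1+C/\sqrt5$, where $C$ has zero diagonal and entries $\pm1$ elsewhere. It is twice a projection, so $C^2=5$. The map $\iota(y)=\frac12(\operatorname{sgn}\langle y,p_j\rangle)_{j=1}^6$ intertwines rotations with signed permutations. The vectors
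\[
v_j=\iota(p_j)/\sqrt2=(1+C)e_j/\sqrt8
\]
have Gram matrix $(3+C)/4$, whose inverse is $3-C$. So they form a basis of $\R^6$, and the squared distances in $X=\{\pm v_j\}$ are the graph distances $1$, $2$ and $3$. The cocycle $g\mapsto\iota(p_1)-\iota(gp_1)$ takes values in $\{0,1\}^6$, so $2\ell_S$ is cubical. Lemma~\ref{lem:cubical} and a rescaling of time give $\kG(\ell_S)\geq\frac12$.

For the reverse inequality, assume the geometric Ricci condition with constant $\kappa$ and apply Lemma~\ref{lem:obstruction} to $X$, which is congruent to $b(A_4)$. Write
\[
F_{x,y}=F_{0,0}+B_x+B_y+P_{x,y},
\]
with $B$ linear and $P$ bilinear in the subscripts. Define a symmetric operator $\Pi$ on $\R^6\otimes\R^6$ by $\langle x\otimes\xi,\Pi(y\otimes\eta)\rangle=P_{x,y}(\xi,\eta)$. Parts (a) and (b) of the lemma, applied to families of pairs $(x_i,\xi_i)$ and $(0,-\xi_i)$, give $0\leq\Pi\leq4$. The form $M=F_{0,0}+\rho$ satisfies $M(\xi,\xi)\geq\kappa\norm\xi^2$.

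Part (c) for $(x,y)$ and $(-x,-y)$ gives $(M+P_{x,y})(\eta,y-x)=0$ for $x,y\in X$. Replacing $x$ by $-x$ and adding, we get
\[
M(\eta,y)=P_{x,y}(x,\eta)=\langle x\otimes x,\Pi(y\otimes\eta)\rangle .
\]
By linearity this holds for all $y\in\R^6$. Identify tensors with matrices. The average of $x\otimes x$ over $X$ is $\Sigma=(3+C)/24$. The matrix $N=(3-C)/24$ is positive and has trace $\frac34$. Therefore
\[
\tfrac34\kappa\leq\langle\Sigma,\Pi N\rangle\leq\tfrac14\langle\Sigma+N,\Pi(\Sigma+N)\rangle\leq\norm{\Sigma+N}_{\mathrm{HS}}^2=\tfrac38,
\]
and $\kappa\leq\frac12$.

We now compute $\kC$. The cocycle takes the values $y-v_1$, $y\in X$. Let $(c_y)_{y\in X}$ be real. We may assume that $\sum_yc_y=0$, since the coefficient at $v_1$ is irrelevant. Put $\xi=\sum_yc_yy$ and $t_j=c_{v_j}+c_{-v_j}$. Then $\xi\in\R^6$ and $t\in\R^6$ are arbitrary subject to $\sum_jt_j=0$. With $\eta_j=\langle\xi,v_j\rangle$ we have $K[c]=\norm\xi^2=\langle\eta,(3-C)\eta\rangle$ and
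\begin{align*}
(K\circ K)[c]&=\Big\|\sum_jt_jv_j\otimes v_j-\xi\otimes v_1-v_1\otimes\xi\Big\|^2\\
&=\frac12\norm t^2-3t_1\eta_1-\sum_{j\geq2}t_j\eta_j+\frac32\norm\xi^2+2\eta_1^2 .
\end{align*}
Write $\eta=(s,r,\dots,r)+\eta'$ with $\eta_1'=\sum_j\eta_j'=0$. The relation $C^2=5$ gives $C(s,r,\dots,r)=(5r,s,\dots,s)$. Put $\mu=\frac32-\kappa$. Minimizing $(K\circ K-\kappa K)[c]$ over $t$ leaves
\[
\Big(\mu(3s^2-10sr+15r^2)+2s^2-\frac5{12}(3s-r)^2\Big)+\Big(\mu\langle\eta',(3-C)\eta'\rangle-\frac12\norm{\eta'}^2\Big).
\]
The first bracket is a binary form with determinant $20\mu^2-15\mu-\frac56$. It is nonnegative exactly when $\mu\geq(9+\sqrt{105})/24$. In this range $\mu(3-\sqrt5)>\frac12$, so the second bracket is nonnegative as well. This gives the value of $\kC(\ell_S)$.

\medskip
(b) Take $Y=Y_{22}$, $G=G_Y$ and $S=S_Y$. Lemmas~\ref{lem:tree} and~\ref{lem:graphs}(a) show that $\ell_S$ is cnd and that $\kC(\ell_S)>0$.

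Assume the geometric Ricci condition with constant $\kappa$. The set $b(G)$ contains a congruent copy of $Y$, to which we apply Lemma~\ref{lem:obstruction}. Its affine hull is $\R^6$, because by Lemma~\ref{lem:graphs}(a) no nonzero affine function vanishes on $Y$. Let $z=(1,1,1,0,0,0)$ and let $\xi$ be the coordinate vector in the direction $h$. By the same lemma, every polynomial $p$ of degree at most $2$ that vanishes on $Y$ satisfies
\[
p(z)=0\qquad\text{and}\qquad\partial_\xi p(z)=0 .
\]
The function $\Phi(x,y)=(F_{x,y}+\rho)(\xi,y-x)$ has degree at most $2$ in each variable and vanishes on $Y\times Y$. Using the first identity in the variable $x$, we see that $\Phi(z,\cdot)$ vanishes on $Y$. The second identity, applied to $\Phi(z,\cdot)$, then gives $F_{z,z}(\xi,\xi)+\rho(\xi,\xi)=0$. Since $F_{z,z}\geq0$, we conclude that $\kappa\leq0$.

\medskip
(c) Take $Y=Y_{23}$, $G=G_Y$ and $S=S_Y$. Lemmas~\ref{lem:tree} and~\ref{lem:graphs}(b) show that $\ell_S$ is cnd and that $\kC(\ell_S)=0$. We claim that there is $\eps>0$ such that
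\begin{equation}\label{eq:free}
(K^o\circ K^o)\big[(c_y\lambda_{a_o^{-1}a_y}\xi)_{y\neq o}\big]\geq\eps\sum_{y\neq o}\abs{c_y}^2
\end{equation}
for all $o\in Y$, all scalars $c_y$ and all unit vectors $\xi\in\ell^2(G)$.

Suppose not. By compactness there are $o\in Y$, a fixed nonzero family $(c_y)$ and unit vectors $\xi_k$ for which the left side tends to $0$. If $t$ spans the kernel of $K^o\circ K^o$, then there are vectors $\zeta_k$ with
\[
\norm{c_y\lambda_{a_o^{-1}a_y}\xi_k-t_y\zeta_k}\to0\qquad\text{for all }y\neq o .
\]
Taking norms shows that $\norm{\zeta_k}$ converges to some $\nu>0$ and that $\abs{c_y}=\nu\abs{t_y}$. Taking pointwise absolute values shows that $\lambda_{a_o^{-1}a_y}\abs{\xi_k}-\abs{\zeta_k}/\nu\to0$ whenever $t_y\neq0$. Choose three such vertices $y,y',y''$. The unit vectors $\abs{\xi_k}$ are then almost invariant under $a_y^{-1}a_{y'}$ and $a_y^{-1}a_{y''}$. These elements generate a free group of rank $2$, on which $\lambda$ is a multiple of the regular representation. This contradicts nonamenability and proves \eqref{eq:free}.

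Now let $\phi_g=c_g\lambda_g\xi$ with $\norm\xi=1$, and define $\psi_v$ as in Lemma~\ref{lem:tree}. Put
\[
N_1=\sum_o\norm{\psi^{e,o}}^2,\qquad N_2=\sum_{(\gamma,o):\,\gamma\neq e}\norm{\psi^{\gamma,o}}^2,\qquad Q=\sum_o(K^o\circ K^o)[\psi^{e,o}].
\]
The implicit constants below depend only on $Y$. By \eqref{eq:blocks} and the positive definiteness of $K^o\circ K^o+2K^o$,
\[
K[\phi]\lesssim N_1+N_2,\qquad Q+N_2\lesssim(K\circ K)[\phi].
\]
For $v=a_o^{-1}a_y$, the difference $\psi_v-c_v\lambda_v\xi$ is the sum of the at most $\abs Y^2$ vectors $\psi_{v'}$ for which $v'$ extends $v$ by two letters. Summing over these $v$ gives $\sum_v\norm{\psi_v-c_v\lambda_v\xi}^2\lesssim N_2$. By \eqref{eq:free} and the triangle inequality, $\sum_v\abs{c_v}^2\lesssim Q+N_2$, and hence $N_1\lesssim Q+N_2$. Thus $K[\phi]\lesssim(K\circ K)[\phi]$, which means that $\kB(\ell_S)>0$.
\end{proof}

\begin{remark}
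Since $\kG\leq\kC$, the bounds \eqref{eq:stability} apply to the geometric Ricci condition too. We have shown that their order is optimal only for the two $\Gamma_2$-criteria, and we do not know whether $\kG(\ell_m)\to1$ for odd $m\to\infty$. We also have not determined the best constant $c_\ast$, or whether the complete $\Gamma_2$-criterion implies the geometric Ricci condition for word-length semigroups when the constant is close to $1$.
\end{remark}

\end{document}
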